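# Sequentially normal functionals on Lipschitz spaces: distance to the free space and the measurable-cardinal threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raad characterized the Borel measures on a metric space $M$ that induce elements of the Lipschitz-free space $\mathcal F(M)$. He showed that all measures with finite first moment do so exactly when the density of $M$ is below every real-valued measurable cardinal. We strengthen the characterization to an exact distance formula, valid for all sequentially normal functionals. We extend the cardinal threshold from measures to all such functionals whenever the balls of $M$ embed uniformly into order continuous Banach lattices or reflexive spaces. A geometric hypothesis is necessary: in ZFC there is a complete discrete space of cardinality $\aleph_1$ for which $\mathcal F(M)$ has codimension exactly one in the sequentially normal functionals.

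## 1. Introduction

We work in ZFC, with real scalars. Let $M$ be a metric space, not necessarily complete, with base point $0$. Write $d_S=d(\cdot,S)$ and $\rho=d(\cdot,0)$, and let $B$ be the closed unit ball of $\operatorname{Lip}_0(M)=\mathcal F(M)^*$. On $B$, weak\* convergence is pointwise convergence. For $0\in S\subset M$, we regard $\mathcal F(S)$ as the closed span of the evaluations at points of $S$.

A functional $\phi\in\operatorname{Lip}_0(M)^*$ is *sequentially normal* if $\phi(f_n)\to\phi(f)$ whenever a norm bounded sequence $(f_n)$ converges pointwise and monotonically to $f$. These functionals form a closed subspace $\mathcal N(M)$.

A signed Borel measure $\mu$ with $\int\rho\,d|\mu|<\infty$ induces the functional $\mathcal L\mu(f)=\int f\,d\mu$. Let $\mathcal M(M)$ be the closed linear span of all such functionals. Dominated convergence gives
$$\mathcal F(M)\subset\mathcal M(M)\subset\mathcal N(M).$$

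A cardinal is *measure-free* if there is no countably additive probability on its power set that vanishes on singletons. Equivalently, it is smaller than every real-valued measurable cardinal. By Ulam's theorem, $\aleph_1$ is measure-free [J, Chapter 10].

### Previous results

Answering a question in [AP2], Raad [R] proved:

* **(R1)** $\mathcal L\mu\in\mathcal F(M)$ if and only if $\mu$ is concentrated on a separable set.
* **(R2)** $\mathcal M(M)=\mathcal F(M)$ if and only if $\operatorname{dens}M$ is measure-free.

Aliaga and Pernecká [AP1] proved that the *normal* functionals, defined with nets in place of sequences, are exactly the elements of $\mathcal F(M)$. Aliaga [A, Problem 3.2] asked whether sequences suffice. By (R2), they do not when $\operatorname{dens}M$ is not measure-free. Raad asked whether a counterexample exists in ZFC.

There are related results in the theory of uniform spaces. Pachl [Pa] proved an analogue of (R2) for uniform measures. He also observed that Pelant's complete space with incomplete separable modification [Pe] carries a sequentially uniform measure that is not uniform. The bare existence of a ZFC counterexample can be extracted from those works, and we claim no priority for it.

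In the positive direction, Reynolds and Rice [RR] showed that, without measurable cardinals, Pelant's phenomenon cannot occur in spaces with a base of point-finite uniform covers. That result concerns multiplicative functionals. For metric spaces its hypothesis amounts to uniform embeddability into some $c_0(\Gamma)$, which fails already for Hilbert spaces of density $\aleph_\omega$; see [HJS].

### New results

**Theorem A.** *Let $M$ be any pointed metric space and let $\phi\in\mathcal N(M)$.*

1. *The functional $\phi$ is a norm limit of differences of positive elements of $\mathcal N(M)$, and it is weak\* sequentially continuous.*
2. *For every separable $S$ with $0\in S\subset M$,*
$$\operatorname{dist}(\phi,\mathcal F(S))=\sup\{\phi(f):f\in B,\ f|_S=0\}.$$
*The minimum of these numbers over all such $S$ is attained and equals $\operatorname{dist}(\phi,\mathcal F(M))$.*

Statement (R1) is the case where $\phi=\mathcal L\mu$ and the distance is zero. For a positive measure, the formula reads
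$$\operatorname{dist}(\mathcal L\mu,\mathcal F(M))=\min_{S\text{ separable}}\int d(x,S)\,d\mu(x).$$

By part 1, $\mathcal N(M)=\mathcal F(M)$ says precisely that $\mathcal F(M)$ has the *Mazur property*: every weak\* sequentially continuous element of its bidual belongs to it. In particular, this equality does not depend on the base point. Sequential continuity alone could also be deduced from [AP1], but our proof does not use that paper.

To state the extension of (R2), put $A^r=\{x:d(x,A)<r\}$. A *charge* on a metric space $Y$ is a finitely additive map $\nu:\mathcal P(Y)\to[0,\infty)$. A family of sets is *separated* if the distances between distinct members have a positive lower bound.

* A charge $\nu$ is *almost $\sigma$-additive* if $\nu(Y\setminus A_n^r)\to0$ whenever $r>0$ and $A_n\uparrow Y$.
* It *splits* if, for every $\varepsilon>0$, there is a separated family $(D_i)$ of nonempty sets of diameter at most $\varepsilon$ with $\nu(Y\setminus\bigcup_iD_i)\le\varepsilon$.
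* The space $Y$ is *tame* if every almost $\sigma$-additive charge on $Y$ splits.

**Theorem B.** *Let $M$ be a pointed metric space.*

1. *$\mathcal N(M)=\mathcal F(M)$ if and only if $M$ is tame and $\operatorname{dens}M$ is measure-free.*
2. *If every ball of $M$ embeds uniformly into an order continuous Banach lattice, then $\mathcal N(M)=\mathcal M(M)$, whatever the density of $M$.*
3. *Suppose that every ball of $M$ embeds uniformly into an order continuous Banach lattice or into a Banach space with a norming Markushevich basis. Then*
$$\mathcal N(M)=\mathcal F(M)\iff\operatorname{dens}M\text{ is measure-free}.$$

Part 3 settles Aliaga's question for all subsets of $c_0(\Gamma)$, of $L_p(\mu)$ with $1\le p<\infty$, and of reflexive spaces.

For a regular uncountable cardinal $\kappa$, let $K(\kappa)$ be the set of nonempty finite subsets of $\kappa$, with base point $\{0\}$. Give it the Kolmogorov distance
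$$d(s,t)=\sup_{\alpha\le\kappa}|H_s(\alpha)-H_t(\alpha)|,\qquad H_s(\alpha)=\frac{|s\cap[0,\alpha)|}{|s|}.$$

**Theorem C.** *The space $K=K(\kappa)$ is complete and topologically discrete, with diameter $1$ and cardinality $\kappa$. There is a positive $\Lambda\in\operatorname{Lip}_0(K)^*$ such that:*

1. *$\|\Lambda\|=\operatorname{dist}(\Lambda,\mathcal F(K))=1$.*
2. *$\Lambda(f_i)\to0$ for every bounded pointwise null net whose index set has cardinality less than $\kappa$.*
3. *If $\kappa=\omega_1$, then $\mathcal N(K)=\mathcal F(K)\oplus\mathbb R\Lambda$.*

This answers Raad's question with a space of the least possible cardinality and with the least possible codimension. The construction uses Kalton's interlacing argument [K]. Applications are given in Section 6.

## 2. Proof of Theorem A

We may assume $M\ne\{0\}$. For $0<t\le\frac12$, put
$$Q_t=\{f\in B:|f|\le t\rho\},\qquad k(t)=\sup_{f\in Q_t}\phi(f).$$

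**Step 1: $k(t)\to0$ as $t\to0$.** Let $t_n=4^{-n}$, take any $f_n\in Q_{t_n}$, and put $h_n=f_n+2t_n\rho$. Then $t_n\rho\le h_n\le3t_n\rho$, so $(h_n)$ is a norm bounded sequence decreasing to $0$. Hence
$$\phi(f_n)=\phi(h_n)-2t_n\phi(\rho)\to0.$$
Since the $f_n$ were arbitrary and $k$ is monotone, the claim follows.

**Step 2: an optimal decomposition.** Fix $t$. The map $f\mapsto(f,f/(t\rho))$ embeds $\operatorname{Lip}_0(M)$ into
$$\operatorname{Lip}_0(M)\oplus_\infty\ell_\infty(M\setminus\{0\}),$$
and $Q_t$ is the preimage of the unit ball. By Hahn–Banach, there are $\theta\in\operatorname{Lip}_0(M)^*$ and $m\in\ell_\infty(M\setminus\{0\})^*$ with
$$\phi(f)=\theta(f)+m\big(f/(t\rho)\big),\qquad\|\theta\|+\|m\|=k(t).$$

Let $m=m^+-m^-$ be the Jordan decomposition, and set $\psi^\pm(f)=m^\pm(f/(t\rho))$. These functionals are positive, and
$$\|\phi-(\psi^+-\psi^-)\|\le k(t).$$
Since $\|m\|=\psi^+(t\rho)+\psi^-(t\rho)$, every $f\in Q_t$ satisfies
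$$k(t)-\phi(f)=\big(\|\theta\|-\theta(f)\big)+\psi^+(t\rho-f)+\psi^-(t\rho+f).\tag{1}$$
All three terms on the right are nonnegative.

**Step 3: $\psi^\pm\in\mathcal N(M)$.** It suffices to consider a sequence $u_n\downarrow0$ in $tB$. Fix $f\in Q_t$ and put $g_n=\min(f,t\rho-u_n)$. The function $t\rho-u_n$ is nonnegative and $2t$-Lipschitz, so $g_n\in Q_t$. Also $g_n\uparrow f$. By (1),
$$0\le\psi^+(u_n)\le\psi^+(t\rho-g_n)\le k(t)-\phi(g_n)\longrightarrow k(t)-\phi(f).$$
The limit can be made arbitrarily small by the choice of $f$. Thus $\psi^+(u_n)\to0$. For $\psi^-$, use $g_n=\max(f,-t\rho+u_n)$. Together with Step 1, this proves the approximation assertion.

If $f_n\in B$ tends to $0$ pointwise, then $u_n=\sup_{j\ge n}|f_j|$ lies in $B$ and decreases to $0$. Hence $|\psi^\pm(f_n)|\le\psi^\pm(u_n)\to0$. Weak\* convergent sequences are bounded, so weak\* sequential continuity passes to the norm limit $\phi$. This proves part 1.

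**Step 4: the distance formula.** The inequality "$\ge$" is clear. For the converse, let $c<\operatorname{dist}(\phi,\mathcal F(S))$. Choose increasing finite sets $E_n\subset S$ that contain $0$ and have dense union in $S$.

The annihilator of $\{f:f|_{E_n}=0\}$ is the finite-dimensional space $\mathcal F(E_n)$. By Hahn–Banach, there is therefore $f_n\in B$ with $f_n|_{E_n}=0$ and $\phi(f_n)>c$. Put
$$g_n=\max(-d_S,\min(f_n,d_S)).$$
Then $g_n\in B$ and $g_n|_S=0$. Moreover, $|f_n-g_n|\le d_{E_n}-d_S\to0$ pointwise. Part 1 gives $\phi(f_n-g_n)\to0$, so $\liminf\phi(g_n)\ge c$. This proves the formula.

Every element of $\mathcal F(M)$ lies in $\mathcal F(S)$ for some separable $S$. Thus $\operatorname{dist}(\phi,\mathcal F(M))$ is the infimum over $S$, and the union of a minimizing sequence attains it. ∎

For positive $\phi$, the supremum in part 2 is $\phi(d_S)$. To recover the nontrivial direction of (R1), suppose that $\mathcal L\mu$ annihilates the functions vanishing on a closed set $S\ni0$. Then the finite measure $\min(1,d_S)\,d\mu$ annihilates all bounded Lipschitz functions. It is therefore zero, and $|\mu|(M\setminus S)=0$.

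## 3. Charges and the proof of Theorem B(1)

Only bounded functions will be integrated against charges.

**Lemma 1.** *Let $\nu$ be an almost $\sigma$-additive charge on $Y$.*

* *(a) Smaller charges, images of $\nu$ under uniformly continuous maps, and restrictions of $\nu$ to subspaces are almost $\sigma$-additive.*
* *(b) If $(f_n)$ is uniformly bounded, equi-Lipschitz and pointwise null, then $\int f_n\,d\nu\to0$.*
* *(c) If $(D_i)_{i\in I}$ is separated, then $J\mapsto\nu(\bigcup_{i\in J}D_i)$ is countably additive on $\mathcal P(I)$.*

*Proof.* (a) The first assertion is clear. For a uniformly continuous $T$ and $r>0$, there is $r'>0$ such that $(T^{-1}A)^{r'}\subset T^{-1}(A^r)$ for all $A$. This gives the second. For the third, let $A_n\uparrow D\subset Y$. The sets $A_n'=A_n^r\cup(Y\setminus D^r)$ increase to $Y$, and $(A_n')^r\cap D\subset A_n^{2r}$.

(b) Let $L$ be a common Lipschitz constant, and let $r>0$. The sets $A_n=\{x:\sup_{j\ge n}|f_j(x)|\le r\}$ increase to $Y$, and $|f_n|\le(1+L)r$ on $A_n^r$. Hence $\limsup\int|f_n|\,d\nu\le(1+L)r\,\nu(Y)$.

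(c) Restrict $\nu$ to $\bigcup_iD_i$. In this subspace, for small $r$, every union of members of the family equals its own $r$-neighbourhood. Apply the definition to the unions over $J_n\uparrow I$. ∎

**Lemma 2.** *$\mathcal N(M)$ is the closed linear span of the functionals $f\mapsto\int_Rf\,d\nu$, where $R\subset M$ is bounded and $\nu$ is an almost $\sigma$-additive charge on $R$.*

*Proof.* These functionals belong to $\mathcal N(M)$ by Lemma 1(b). By Steps 1–3 of Section 2, it suffices to approximate a sequentially normal functional of the form
$$\psi(f)=\int f/\rho\,dm,$$
where $m$ is a charge on $M\setminus\{0\}$.

Let $R=\{a\le\rho\le b\}$ with $0<a<b$, and put $\nu(A)=\int_A\rho^{-1}\,dm$ for $A\subset R$. For $f\in B$,
$$\Big|\psi(f)-\int_Rf\,d\nu\Big|\le m\{\rho<a\}+m\{\rho>b\}\le\psi(\min(\rho,a))+2\psi\big((\rho-b/2)^+\big).$$
By sequential normality, the right side tends to $0$ as $a\to0$ and $b\to\infty$.

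It remains to check that $\nu$ is almost $\sigma$-additive. If $A_n\uparrow R$, then $u_n=d_{A_n\cup\{0\}}-d_{R\cup\{0\}}$ lies in $2B$ and decreases to $0$. Hence
$$\min(r,a)\,\nu(R\setminus A_n^r)\le\psi(u_n)\to0.\qquad∎$$

**Lemma 3.** *Let $\nu$ be almost $\sigma$-additive on $Y$. Suppose that for each $\varepsilon>0$ there are a set $G$ with $\nu(Y\setminus G)\le\varepsilon$, a uniformly continuous map $T$ from $Y$ to a tame space, and $\eta>0$ such that*
$$x,y\in G,\quad d(Tx,Ty)\le\eta\quad\Longrightarrow\quad d(x,y)\le\varepsilon.$$
*Then $\nu$ splits.*

*Proof.* Split the image charge $T_*\nu$ with parameter $\min(\varepsilon,\eta)$, obtaining a family $(D_i)$. The nonempty sets $G\cap T^{-1}(D_i)$ have diameter at most $\varepsilon$, and they are separated because $T$ is uniformly continuous. The complement of their union has charge at most $2\varepsilon$. ∎

In particular, a space that embeds uniformly into a tame space is tame. Also, a space whose balls are tame is tame. Indeed, an almost $\sigma$-additive charge is arbitrarily small outside a large ball, and its restriction to that ball is almost $\sigma$-additive.

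The next proof uses the standard device of a randomly shifted grid.

**Lemma 4.** *$c_0(\Gamma)$ is tame for every set $\Gamma$.*

*Proof.* Let $\nu$ be almost $\sigma$-additive on $Y=c_0(\Gamma)$. Fix $\varepsilon>0$ and put $r=\varepsilon/8$. Let $A_n$ consist of the vectors with at most $n$ coordinates of modulus at least $r$. Choose $n$ with $\nu(Y\setminus A_n^r)\le\varepsilon/2$. Each vector in $A_n^r$ has at most $n$ coordinates of modulus at least $\varepsilon/4$.

Choose $k$ with $n\nu(Y)/k\le\varepsilon/2$. Take disjoint nonempty open intervals $J_1,\dots,J_k\subset(\varepsilon/4,\varepsilon/2)$, and put $Z_j=J_j+\varepsilon\mathbb Z$. The sets $Z_j$ are disjoint and avoid $[-\varepsilon/4,\varepsilon/4]$. Thus a vector in $A_n^r$ has a coordinate in $Z_j$ for at most $n$ values of $j$.

Averaging gives a $j$ for which the vectors in $A_n^r$ with a coordinate in $Z_j$ have total charge at most $\varepsilon/2$. Therefore
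$$D=\{x\in Y:x_\gamma\notin Z_j\text{ for all }\gamma\}$$
satisfies $\nu(Y\setminus D)\le\varepsilon$.

Call $x,y\in D$ equivalent if $x_\gamma$ and $y_\gamma$ lie in the same component of $\mathbb R\setminus Z_j$ for every $\gamma$. The classes have diameter at most $\varepsilon$, and their mutual distances are at least the length of $J_j$. ∎

**Lemma 5.** *Let $R$ be a bounded subset and $S$ a nonempty separable subset of a metric space. If $\nu$ is almost $\sigma$-additive on $R$ and $\int_Rd_S\,d\nu=0$, then $\nu$ splits.*

*Proof.* By Lemma 1(b), $\int_Rd_E\,d\nu$ can be made arbitrarily small with $E\subset S$ finite. Given $\varepsilon>0$, we can therefore choose $E$ so that $G=\{x\in R:d_E(x)\le\varepsilon/3\}$ satisfies $\nu(R\setminus G)\le\varepsilon$. Apply Lemma 3 with $Tx=(d(x,e))_{e\in E}\in c_0(E)$ and $\eta=\varepsilon/3$. ∎

**Proposition 6.** *If $M$ is tame, then $\mathcal N(M)=\mathcal M(M)$.*

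*Proof.* Take $R$ and $\nu$ as in Lemma 2. Since $R$ is tame, we can split $\nu$ with parameter $\varepsilon$, obtaining $(D_i)_{i\in I}$. Choose $x_i\in D_i$. By Lemma 1(c),
$$\mu(A)=\nu\Big(\bigcup\{D_i:x_i\in A\}\Big)$$
is a finite countably additive measure on all subsets of $M$, concentrated on $R$. For $f\in B$,
$$\Big|\int_Rf\,d\nu-\int f\,d\mu\Big|\le\varepsilon\,\nu(R)+\varepsilon\sup_R\rho.$$
Now let $\varepsilon\to0$ and use Lemma 2. ∎

**Proof of Theorem B(1).** If $M$ is tame and has measure-free density, apply Proposition 6 and (R2).

Conversely, suppose $\mathcal N(M)=\mathcal F(M)$. Then $\operatorname{dens}M$ is measure-free by (R2). Let $\nu$ be almost $\sigma$-additive on a ball $R$. By Lemma 2, its functional lies in $\mathcal F(M)$, hence in $\mathcal F(S)$ for some separable $S\ni0$. Thus $\int_Rd_S\,d\nu=0$, and $\nu$ splits by Lemma 5. So every ball is tame, and hence $M$ is tame. ∎

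We will use the following consequence twice.

**Lemma 7.** *Let $|\Gamma|$ be measure-free. Let $\nu$ be almost $\sigma$-additive on a bounded metric space $R$, and let $T:R\to c_0(\Gamma)$ be Lipschitz. Then there is a countable $\Gamma_0\subset\Gamma$ with*
$$\int_R\sup_{\gamma\notin\Gamma_0}|(Tx)_\gamma|\,d\nu(x)=0.$$

*Proof.* The functional $g\mapsto\int g\circ T\,d\nu$ is sequentially normal by Lemma 1(b). By Lemma 4 and Theorem B(1), it belongs to $\mathcal F(c_0(\Gamma))$. It therefore belongs to $\mathcal F(c_0(\Gamma_0))$ for some countable $\Gamma_0$. Evaluate it at the distance to $c_0(\Gamma_0)$. ∎

## 4. Proof of Theorem B(2) and B(3)

### Order continuous lattices

We use three standard facts about an order continuous Banach lattice $X$ [LT, 1.a.8, 1.a.9, 1.b.14].

* Monotone order bounded sequences in $X$ converge in norm.
* $X$ is an unconditional sum of disjoint bands $X_\gamma$, each with a weak unit.
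* Each $X_\gamma$ admits an injective lattice homomorphism $j_\gamma$ of norm at most $1$ into $L_1(\mu_\gamma)$, for some probability $\mu_\gamma$.

**Lemma 8.** *Let $X$ be an order continuous Banach lattice, and let $p\le\|\cdot\|$ be another lattice norm on $X$. If $(X,p)$ is tame, then so is $X$.*

*Proof.* First we show that if $0\le z_k\le u$ and $p(z_k)\le2^{-k}$, then $\|z_k\|\to0$. The norm limits $w_k=\lim_j(z_k\vee\dots\vee z_j)$ exist and decrease. They satisfy $z_k\le w_k$ and $p(w_k)\le2^{1-k}$. Their norm limit $w$ has $p(w)=0$, so $w=0$, as required.

Fix $\varepsilon>0$ and put $r=\varepsilon/4$. By the preceding paragraph, the sets
$$A_n=\{x:\ \|z\|\le r\text{ whenever }0\le z\le|x|\text{ and }p(z)\le1/n\}$$
increase to $X$.

Let $x\in A_n^r$, and choose $x'\in A_n$ with $\|x-x'\|<r$. If $0\le z\le|x|$ and $p(z)\le1/n$, then $z\le(z\wedge|x'|)+|x-x'|$, so $\|z\|\le2r$. Since
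$$|x-y|\le(|x-y|\wedge|x|)+(|x-y|\wedge|y|),$$
it follows that $\|x-y\|\le\varepsilon$ whenever $x,y\in A_n^r$ and $p(x-y)\le1/n$.

Given an almost $\sigma$-additive charge on $X$, apply Lemma 3 to the identity $X\to(X,p)$, with $G=A_n^r$ and $\eta=1/n$ for large $n$. ∎

**Proposition 9.** *Every order continuous Banach lattice is tame.*

*Proof.* Suppose first that the lattice structure comes from a normalized $1$-unconditional basis of arbitrary cardinality. Take $p$ to be the supremum norm of the coordinates, and apply Lemmas 4 and 8. In particular, every $c_0$-sum of Hilbert spaces is tame.

Next, for a probability $\mu$, define $\Phi:L_1(\mu)\to L_2(\mu\otimes dt)$ by
$$\Phi(x)(\omega,t)=\mathbf 1_{\{t<x(\omega)\}}-\mathbf 1_{\{t<0\}}.$$
This classical map satisfies $\Phi(0)=0$ and $\|\Phi(x)-\Phi(y)\|_2^2=\|x-y\|_1$. Applied coordinatewise, it embeds any $c_0$-sum of such $L_1$ spaces uniformly into a $c_0$-sum of Hilbert spaces. These sums of $L_1$ spaces are therefore tame.

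For general $X$, let $P_\gamma$ be the band projection onto $X_\gamma$, and put $p(x)=\sup_\gamma\|j_\gamma P_\gamma x\|_1$. This is a lattice norm dominated by the norm of $X$. The space $(X,p)$ embeds isometrically into the $c_0$-sum of the spaces $L_1(\mu_\gamma)$. Lemma 8 applies again. ∎

Propositions 9 and 6, together with the remarks after Lemma 3, prove Theorem B(2).

### Norming Markushevich bases

A *norming Markushevich basis* of $X$ is a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ such that the $e_\gamma$ span a dense subspace and
$$x\mapsto\sup\{f(x):f\in\operatorname{span}\{e_\gamma^*\},\ \|f\|\le1\}\tag{2}$$
is an equivalent norm. Every reflexive space has one. Indeed, it has a Markushevich basis [HMVZ], whose functionals span a weak\* dense, hence norm dense, subspace of the dual.

**Proposition 10.** *A Banach space with a norming Markushevich basis of measure-free cardinality is tame.*

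*Proof.* After renorming, we may assume that (2) equals the norm. Rescale so that $\|e_\gamma^*\|=1$. Then $Tx=(e_\gamma^*(x))_\gamma$ defines a contraction $X\to c_0(\Gamma)$. Let $\nu$ be almost $\sigma$-additive on a ball $R\subset X$, and take $\Gamma_0$ from Lemma 7.

Countably many finite combinations of the $e_\gamma^*$ suffice to norm any given separable subspace. By enlarging $\Gamma_0$ countably many times, we may therefore assume that $\operatorname{span}\{e_\gamma^*:\gamma\in\Gamma_0\}$ is $1$-norming for the separable space
$$S=\overline{\operatorname{span}}\{e_\gamma:\gamma\in\Gamma_0\}.$$
Then $\|y\|\le\|y+z\|$ for $y\in S$ and $z\in\operatorname{span}\{e_\gamma:\gamma\notin\Gamma_0\}$. Thus the coordinate projection onto $\Gamma_0$ extends to a contraction $P:X\to S$. The conclusion of Lemma 7 becomes
$$\int_R\|T(x-Px)\|_\infty\,d\nu(x)=0.$$

Using finite sums, define
$$p_n(x)=\sup\Big\{f(x):f=\sum a_\gamma e_\gamma^*,\ \|f\|\le1,\ \sum|a_\gamma|\le n\Big\}.$$
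These seminorms increase pointwise to the norm, and $p_n(x)\le n\|Tx\|_\infty$. By Lemma 1(b),
$$\int_Rd_S\,d\nu\le\int_R\|x-Px\|\,d\nu(x)=\lim_n\int_Rp_n(x-Px)\,d\nu(x)=0.$$
So $\nu$ splits by Lemma 5. Every ball of $X$ is tame, and hence so is $X$. ∎

**Proof of Theorem B(3).** Necessity follows from (R2). Suppose that $\operatorname{dens}M$ is measure-free. By Theorem B(1), it suffices to show that each ball $R$ of $M$ is tame. In the lattice case this follows from Proposition 9.

In the other case, the image of $R$ lies in the closed span of at most $\max(\operatorname{dens}M,\aleph_0)$ basis vectors. These vectors and their restricted functionals form a norming Markushevich basis of that subspace, because all the other coordinate functionals vanish on it. Apply Proposition 10. ∎

## 5. Proof of Theorem C

Write $K=K(\kappa)$ and $K_n=\{s\in K:|s|\le n\}$. A *club* is a closed unbounded subset of $\kappa$. The intersection of fewer than $\kappa$ clubs is a club.

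### The metric

Each $H_s$ is locally constant on $[0,\kappa]$, and $s\mapsto H_s$ embeds $K$ isometrically into the unit ball of $C[0,\kappa]$. The assertions about diameter and cardinality are clear.

If $s\ne t$, compare the jumps of $H_s$ and $H_t$ at a point of $s\triangle t$. This gives
$$d(s,t)\ge\frac1{2\max(|s|,|t|)}.$$
So each $K_n$ is uniformly discrete.

A Cauchy sequence of distinct points $s_k$ would therefore satisfy $|s_k|\to\infty$. The uniform limit $H$ of the $H_{s_k}$ would be continuous, with $H(\alpha+1)=H(\alpha)$ for all $\alpha<\kappa$. By transfinite induction it would be constant. This contradicts $H(0)=0$ and $H(\kappa)=1$. Hence $K$ is complete and discrete.

### The functional

The following is a club version of Kalton's interlacing argument [K].

**Lemma 11.** *For $f\in B$ and $n\ge1$, there is a club $C$ such that $|f(s)-f(t)|\le1/n$ for all $n$-element sets $s,t\subset C$.*

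*Proof.* Put $U(s)=V(s)=f(s)$ when $|s|=n$. For $0\le|s|<n$, define by downward recursion
$$U(s)=\limsup_{\alpha\to\kappa}U(s\cup\{\alpha\}),\qquad V(s)=\liminf_{\alpha\to\kappa}V(s\cup\{\alpha\}).$$
A bounded monotone real function on $\kappa$ is eventually constant. Apply this to the tail suprema and infima. We obtain $b(s)<\kappa$, above all elements of $s$, such that
$$U(s\cup\{\alpha\})\le U(s),\qquad V(s\cup\{\alpha\})\ge V(s)\qquad(\alpha\ge b(s)).$$

By regularity of $\kappa$,
$$C=\{\gamma<\kappa:b(s)\le\gamma\text{ for all }s\subset[0,\gamma)\text{ with }|s|<n\}$$
is a club. Adding the elements of an $n$-element set $s\subset C$ in increasing order gives $V(\emptyset)\le f(s)\le U(\emptyset)$.

Given $\eta>0$, choose successively $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$ so that
$$U(\{\alpha_1,\dots,\alpha_j\})>U(\emptyset)-j\eta,\qquad V(\{\beta_1,\dots,\beta_j\})<V(\emptyset)+j\eta.$$
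The two resulting $n$-element sets interlace, so their distance is $1/n$. Hence $U(\emptyset)-V(\emptyset)\le1/n+2n\eta$. Let $\eta\to0$. ∎

For $f\in B$, let $C_f$ be the intersection of these clubs over all $n$. Let $s,t\subset C_f$ have sizes $n$ and $k$, and choose $w\subset C_f$ of size $nk$. Taking every $k$-th element of $w$ gives an $n$-element set within $1/n$ of $w$. Taking every $n$-th element gives a $k$-element set within $1/k$ of $w$. Therefore
$$|f(s)-f(t)|\le2/n+2/k.$$

It follows that every $f\in\operatorname{Lip}_0(K)$ has a limit $\Lambda(f)$ along the filter generated by the sets
$$\{s\in K:s\subset C,\ |s|\ge n\},\qquad C\text{ a club},\ n\ge1.$$
The functional $\Lambda$ is linear and positive, and $\|\Lambda\|\le1$. Moreover,
$$|f(s)-\Lambda(f)|\le2/|s|\qquad(f\in B,\ s\in K,\ s\subset C_f).\tag{3}$$

**Proof of part 1.** For $1\le\alpha<\kappa$, put $p_\alpha(s)=1-H_s(\alpha)$. This net lies in $B$ and decreases pointwise to $0$. Since $p_\alpha(s)=1$ for $s\subset[\alpha,\kappa)$, we have $\Lambda(p_\alpha)=1$. Thus $(\Lambda-v)(p_\alpha)\to1$ for every $v\in\mathcal F(K)$, which proves part 1.

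**Proof of part 2.** Let $(f_i)_{i\in I}$ be a pointwise null net in $B$, with $|I|<\kappa$. The club $\bigcap_iC_{f_i}$ contains finite sets $s$ of every size. For each of them, (3) gives $\limsup_i|\Lambda(f_i)|\le2/|s|$.

**Proof of part 3.** Let $\kappa=\omega_1$. By parts 1 and 2, $\mathcal F(K)\oplus\mathbb R\Lambda$ is a closed subspace of $\mathcal N(K)$. By Lemmas 2 and 1(a), it suffices to show that it contains the functional of every almost $\sigma$-additive charge $\nu$ on $K$.

The atomic part $\sum_s\nu(\{s\})\delta_s$ is dominated by $\nu$ and induces an element of $\mathcal F(K)$. Subtracting it, we may assume that $\nu$ vanishes on singletons. We show that then
$$\int f\,d\nu=\nu(K)\Lambda(f)\qquad(f\in B).\tag{4}$$

By Lemma 1(c), $\nu$ is countably additive on $\mathcal P(K_n)$. Ulam's theorem gives $\nu(K_n)=0$ for all $n$, and so $\int|s|^{-1}\,d\nu(s)=0$. By transfinite induction,
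$$\int H_s(\beta)\,d\nu(s)=0\qquad(\beta<\omega_1).\tag{5}$$
At successor steps, use $H_s(\beta+1)\le H_s(\beta)+1/|s|$. At limit steps, use a cofinal sequence and Lemma 1(b).

Fix $f\in B$, and let $(c_\xi)_{\xi<\omega_1}$ enumerate $C_f\cup\{0\}$ in increasing order. Define a $2$-Lipschitz map $T:K\to c_0(\omega_1)$ by
$$(Ts)_\xi=H_s(c_{\xi+1})-H_s(c_\xi).$$
By Lemma 7, there is $\zeta<\omega_1$ with $\int\sup_{\xi\ge\zeta}(Ts)_\xi\,d\nu(s)=0$. Also $\sup_{\xi<\zeta}(Ts)_\xi\le H_s(c_\zeta)$. By (5), we obtain $\int\|Ts\|_\infty\,d\nu(s)=0$. Consequently, for each $n$, the inequality $\|Ts\|_\infty<1/n$ holds outside a set of charge zero.

Take such an $s$. For $1\le j\le n$, let $\gamma_j$ be the least element of $C_f$ with $H_s(\gamma_j)\ge j/n$. Since $H_s(0)=0$ and $H_s$ is locally constant, $\gamma_j$ has the form $c_{\xi+1}$. Hence
$$j/n\le H_s(\gamma_j)<(j+1)/n.$$
In particular, $\gamma_1<\dots<\gamma_n$. Put $t=\{\gamma_1,\dots,\gamma_n\}$. Whenever $H_t(\alpha)=j/n$, we have $j/n\le H_s(\alpha)<(j+2)/n$. Thus $d(s,t)\le2/n$, and (3) gives $|f(s)-\Lambda(f)|\le4/n$.

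Integrating and letting $n\to\infty$ proves (4). ∎

## 6. Applications

By (R2), the equality $\mathcal M(M)=\mathcal F(M)$ depends only on the topology of $M$. For sequentially normal functionals, we can determine exactly when the choice of metric matters.

**Corollary 12.** *Let $Y$ be a nonempty metrizable space.*

1. *Every compatible metric satisfies $\mathcal N(Y)=\mathcal F(Y)$ if and only if $Y$ is separable.*
2. *Some compatible metric satisfies $\mathcal N(Y)=\mathcal F(Y)$ if and only if $\operatorname{dens}Y$ is measure-free.*

*Proof.* Every metrizable space embeds homeomorphically into a Hilbert space [E, Chapter 4]. So part 2 follows from Theorem B(3) and (R2).

If $Y$ is separable, apply Theorem A(2) with $S=Y$. Otherwise, $Y$ has a closed discrete subset of cardinality $\aleph_1$, which we identify with $K=K(\omega_1)$. By Hausdorff's theorem, a compatible metric on a closed subset extends to a compatible metric on $Y$ [E, Chapter 4]. Extend the metric of $K$ in this way, keeping its base point.

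The functional $f\mapsto\Lambda(f|_K)$ is sequentially normal. For $1\le\alpha<\omega_1$, put $S_\alpha=\{s\in K:s\subset[0,\alpha)\}$. The net $d_{S_\alpha}-d_K$ is norm bounded and pointwise null on $Y$, but the functional equals $1$ on each of its members. Hence the functional is not in $\mathcal F(Y)$. ∎

Russo and Somaglia [RS, Theorem 3.1] proved that $C[0,\omega_1]$ does not embed linearly into a space with a norming Markushevich basis. Theorems B(3) and C immediately give a nonlinear strengthening.

**Corollary 13.** *Neither $K(\omega_1)$ nor the unit ball of $C[0,\omega_1]$ embeds uniformly into a Banach space with a norming Markushevich basis, or into an order continuous Banach lattice.*

A Banach space $X$ has *property (X)* of Godefroy and Talagrand if it contains every $\phi\in X^{**}$ that satisfies $\phi(w^*\text{-}\sum f_n)=\sum\phi(f_n)$ for all weakly unconditionally Cauchy series in $X^*$. This property clearly implies the Mazur property. Whether (X), Pełczyński's property (V\*) and weak sequential completeness are equivalent for Lipschitz-free spaces is recorded as open in [B+, Remark 3.15].

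**Corollary 14.** *The space $\mathcal F(K(\omega_1))$ has the Schur property, the Radon–Nikodým property and property (V\*). It fails the Mazur property and property (X).*

*Proof.* A discrete metric space is locally compact and purely $1$-unrectifiable. Free spaces over complete purely $1$-unrectifiable spaces have the Schur and Radon–Nikodým properties [AGPP, Theorem C]. If the metric space is also locally compact, its free space has (V\*) [APQ, Theorem B]. The two failures are witnessed by $\Lambda$. ∎

Thus (V\*) does not imply (X) for Lipschitz-free spaces, in ZFC. This does not decide the separable case of that question.
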